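\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\II}{\mathscr I}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\title[The Coulomb gap in one dimension]{Sharp asymptotics of the Coulomb gap for chains with random offset charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the shape of the Coulomb gap in the ground state of a chain of metallic grains with uniformly distributed offset charges, self-interaction $U\ge2$ and pair interaction $r^{-s}$.

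For the Coulomb interaction $s=1$, the single-particle density of states satisfies $g(E)\sim z/(U+2\log\frac1E)$ as $E\to0$, where $z=z(U)>0$ tends to $1$ as $U\to\infty$. This proves, for this model, the logarithmic law predicted by Raikh and Efros, with twice their coefficient of the logarithm. For $0<s<1$, the density of states lies between two multiples of $E^{\theta(s)}$. We compute $\theta(s)$ and show that it is strictly larger than the Efros--Shklovskii exponent $\frac1s-1$.

\vskip.3truecm\noindent\textsc{Keywords}: Coulomb gap; Disordered ground states; Zonotopes; Szeg\H o asymptotics
\vskip.1truecm\noindent\textsc{Mathematics Subject Classification}: 82B44, 82D30, 52C07, 47B35
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

In a disordered insulator, the long range repulsion between localized electrons depletes the density of states near the Fermi level. This depletion, the \emph{Coulomb gap}, governs conduction at low temperature in doped semiconductors and granular metals \cite{ES,Sh}. Here we compute its shape in one dimension.

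We work with the model of a granular metal studied in \cite{ZS,CSS}. The grain at the site $i\in\Z$ carries an integer number $n_i$ of excess electrons and a random offset charge $q_i$. The $q_i$ are independent and uniform in $[-\frac12,\frac12]$, and the energy is
\[
H(n)=\frac U2\sum_i(n_i-q_i)^2+\sum_{i<j}\frac{(n_i-q_i)(n_j-q_j)}{|i-j|^{s}}.
\]
We assume $U\ge2$. For $s=1$, where $U$ is the inverse radius of a spherical grain, this says that the grains do not overlap. The density of states $g(E)$ is the probability density, in the limit of a long chain, of the energy needed to add one electron to a given grain in the ground state.

Our first result, Theorem \ref{thm:crit}, concerns the Coulomb case $s=1$. It states that
\begin{equation}\label{intro1}
g(E)=\frac{z(U)}{U+2\log\frac1E}\,\big(1+o(1)\big),\qquad \log z(U)=O(1/U),
\end{equation}
where $0<E\le1$ and the error tends to zero, uniformly, as the denominator tends to infinity. Our second result, Theorem \ref{thm:sub}, concerns $0<s<1$. In this range $g(E)$ is comparable to $E^{\theta(s)}$, with
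\begin{equation}\label{intro2}
\theta(s):=-\frac{(1-s)^2}{4s}-\frac1{\pi s}\int_\R\log\Big(1-\frac{\Gamma(1+s)\cos\frac{\pi s}2}{|\Gamma(1+\frac s2+i\tau)|^2\cosh\pi\tau}\Big)\ud\tau\;>\;\frac1s-1 .
\end{equation}
For $s>1$ the density of states is bounded away from zero (Remark \ref{rem:super}).

Let us compare these statements with the existing predictions. Efros and Shklovskii \cite{ES} tested the ground state against the transfer of a single electron. In dimension $d>s$ their argument suggests the law $g(E)\approx E^{d/s-1}$. A ground state is also stable against rearrangements of many electrons, and it has long been debated whether these further constraints deepen the gap. Efros \cite{E} argued that they do in three dimensions; see \cite{ESS} for why this is hard to observe. Simulations in two and three dimensions have produced exponents above $d-1$, both for the Coulomb glass \cite{MRD} and for the present model \cite{CSS}. The inequality in \eqref{intro2} answers the question for the chain: the gap is a power law, but its exponent is never the Efros--Shklovskii one.

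The case $d=s=1$ is marginal. For strong disorder, Raikh and Efros \cite{RE} predicted that
\[
g(E)\approx\frac{g_0}{1+g_0\log\frac1E},
\]
where $g_0$ is the density of states without the interaction between sites. This law was studied further in \cite{VJ}, and its finite temperature form was rederived by a resummation of diagrams in \cite{JK}. Fogler \cite{F} later announced, on the basis of a renormalization group computation, that the coefficient has to be changed by a factor of two. In our setting $g_0=1/U$, so that \eqref{intro1} confirms the logarithmic law and exhibits such a factor. The works just quoted are heuristic or numerical, and we are not aware of an earlier proof of matching upper and lower bounds for a Coulomb gap. Several of them concern the Efros model, in which $n_i\in\{0,1\}$ and the disorder is a random site energy. We do not treat that model, nor dimensions higher than one.

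The proofs rest on the convexity of the interaction. It allows us to write $H$ as a positive combination of the squared charges of all intervals. As a consequence, the stability conditions against \emph{all} rearrangements can be solved at once: the vector of addition energies is uniformly distributed on an explicit zonotope, that is, a Minkowski sum of segments. The geometry behind this step is classical. The lattice with Gram matrix given by $H$ is of Voronoi's first kind \cite{CS}, the Voronoi cell of such a lattice is a zonotope (see \cite{Er,MPSV}), and its volume counts spanning trees (see \cite{DP}). The Coulomb gap is then encoded in the volume of a thin cap of this zonotope. The main point of the paper is that the cap can be enclosed between two other zonotopes, whose volumes are comparable uniformly in the length of the chain (Proposition \ref{prop:cap}). These volumes are determinants. We evaluate them through the traces of powers, as in Kac's approach to Szeg\H o's theorem \cite{K}.

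\section{Setting of the problem}

In this section we identify the joint law of the addition energies and define the density of states.

\subsection{The energy}
Fix $s>0$ and $U\ge2$. We set $V(0):=U$ and $V(r):=|r|^{-s}$ for $r\in\Z\setminus\{0\}$. By an \emph{interval} we mean a finite nonempty interval $I$ of $\Z$. Its cardinality is $|I|$, its indicator function is $\one_I$, and $d(I):=\sum_{i\in I}d_i$ for any sequence $d$. We write $e_i:=\one_{\{i\}}$ and denote by $\langle\cdot,\cdot\rangle$ the Euclidean scalar product.

For $r\ge1$ let
\[
J(r):=V(r-1)-2V(r)+V(r+1),\qquad\text{and set } J_I:=J(|I|).
\]
These numbers are positive. Indeed $J(1)=U-2+2^{-s}\ge2^{-s}$, while for $r\ge2$ the number $J(r)$ is a second difference of a strictly convex function. It does not depend on $U$, and
\begin{equation}\label{Jasym}
J(r)=s(s+1)\,r^{-2-s}\big(1+O(r^{-2})\big).
\end{equation}
Summing twice gives $V(k)=\sum_{r\ge1}J(r)(r-|k|)_+$. Exactly $(r-|i-j|)_+$ intervals of length $r$ contain both $i$ and $j$. Hence, for finitely supported $d$,
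\begin{equation}\label{polya}
V(i-j)=\sum_{I\ni i,j}J_I,\qquad\qquad \sum_{i,j}V(i-j)d_id_j=\sum_IJ_I\,d(I)^2\ge J(1)\sum_id_i^2 .
\end{equation}
This is the lattice form of P\'olya's representation of a convex kernel \cite{P}. In terms of the primitive of $d$, it turns the energy into the Dirichlet form of a complete graph with positive weights; the second variation of the energy of screened Riesz particles is written in the same form in \cite[Proposition 2.2]{DGP}.

Let $\Lambda$ be an interval containing $0$, and let $V_\Lambda:=(V(i-j))_{i,j\in\Lambda}$. Let $q$ be uniformly distributed in $[-\frac12,\frac12]^\Lambda$ and set
\[
H(n):=\tfrac12\langle n-q,V_\Lambda(n-q)\rangle,\qquad n\in\Z^\Lambda .
\]
By \eqref{polya} the matrix $V_\Lambda$ is positive definite, so that $H$ has almost surely a unique minimizer $n^*$. The \emph{addition energies} are
\begin{equation}\label{defeps}
\ep_i:=H(n^*+e_i)-H(n^*)=\tfrac U2+\big(V_\Lambda(n^*-q)\big)_i,\qquad i\in\Lambda .
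\end{equation}
Removing an electron from the site $i$ costs $U-\ep_i$, so that $0\le\ep_i\le U$.

\subsection{The law of the addition energies}
A \emph{weight} is a family $w=(w_I)$ of nonnegative numbers, indexed by the intervals, such that $\sum_{I\ni i}w_I<\infty$ for every $i$. To a weight we associate a symmetric matrix $A[w]$ and a zonotope $\ZZ[w]\subset\R^\Lambda$ by
\[
\langle d,A[w]d\rangle:=\sum_Iw_I\,d(I\cap\Lambda)^2,\qquad
\ZZ[w]:=\Big\{\sum_It_I\one_{I\cap\Lambda}\,:\,0\le t_I\le w_I\Big\}.
\]
In particular $A[J]=V_\Lambda$. The next two statements are essentially known in the theory of space tiling zonotopes \cite{Er,DP,MPSV}; we include the short proofs.

\begin{lemma}\label{lem:vol}
For every weight $w$ we have $\mathrm{vol}\,\ZZ[w]=\det A[w]$.
\end{lemma}

\begin{proof}
Grouping the intervals according to their intersection with $\Lambda$, we may assume that $w$ is supported on subintervals of $\Lambda$. Let $N:=|\Lambda|$. The volume of a sum of finitely many segments $[0,v_k]\subset\R^N$ equals $\sum_{k_1<\dots<k_N}|\det(v_{k_1},\dots,v_{k_N})|$, see \cite{S}. Therefore
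\[
\mathrm{vol}\,\ZZ[w]=\sum_{\{I_1,\dots,I_N\}}w_{I_1}\cdots w_{I_N}\,|\det(\one_{I_1},\dots,\one_{I_N})|.
\]
By the Cauchy--Binet formula, $\det A[w]$ is the same sum with the determinants squared. Each of these determinants is $0$ or $\pm1$. Indeed, subtracting from every row but the first the preceding one gives a matrix with at most one entry $1$, at most one entry $-1$, and no other nonzero entry in each column, and such matrices are totally unimodular.
\end{proof}

\begin{proposition}\label{prop:law}
The vector $(\ep_i)_{i\in\Lambda}$ is uniformly distributed on $\ZZ[J]$.
\end{proposition}

\begin{proof}
The Voronoi cell
\[
\mathscr V:=\big\{x\in\R^\Lambda\,:\,|\langle d,V_\Lambda x\rangle|\le\tfrac12\langle d,V_\Lambda d\rangle\text{ for all }d\in\Z^\Lambda\big\}
\]
is a fundamental domain of $\Z^\Lambda$, and $n^*-q$ is the representative of $-q$ in it. Thus $n^*-q$ is uniform on $\mathscr V$. By \eqref{defeps}, $\ep$ is uniform on the convex body $\mathscr P:=\frac U2\one_\Lambda+V_\Lambda\mathscr V$, which has volume $\det V_\Lambda$.

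Since $\sum_{I\ni i}J_I=U$, every point of $\ZZ[J]$ can be written as $\frac U2\one_\Lambda+\psi$, where $\psi=\sum_It_I\one_{I\cap\Lambda}$ and $|t_I|\le J_I/2$. For $d\in\Z^\Lambda$, extended by zero, the numbers $d(I)$ are integers, so that
\[
|\langle d,\psi\rangle|\le\tfrac12\sum_IJ_I|d(I)|\le\tfrac12\sum_IJ_I\,d(I)^2=\tfrac12\langle d,V_\Lambda d\rangle .
\]
Hence $\ZZ[J]\subset\mathscr P$. By Lemma \ref{lem:vol} the two convex bodies have the same volume, so they coincide.
\end{proof}

\subsection{The density of states}
Let $F_\Lambda(E):=\mathbb P(\ep_0\le E)$. The body $\ZZ[J]$ is convex and symmetric about $\frac U2\one_\Lambda$. By the Brunn--Minkowski inequality, the density of $\ep_0$ is log-concave and symmetric about $\frac U2$. In particular, addition and removal energies have the same law, $F_\Lambda$ is convex on $[0,\frac U2]$, and $F_\Lambda(0)=0$.

We write $\Lambda\uparrow\Z$ if both endpoints of $\Lambda$ go to infinity. From now on, $F$ denotes an arbitrary pointwise limit of $F_\Lambda$ on $[0,\frac U2)$ along a sequence $\Lambda\uparrow\Z$. Such limits exist by Helly's theorem, and none of our constants depends on which one is chosen. The \emph{density of states} $g$ is the right derivative of $F$. By convexity,
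\begin{equation}\label{gF}
\frac{F(E')}{E'}\le g(E)\le\frac{F(ME)}{(M-1)E}\qquad\text{for }0<E'\le E,\quad M>1,\quad ME<\tfrac U2 .
\end{equation}

\section{Reduction to a determinant}

In this section we bound $F$ from both sides in terms of a single determinant. The constants $c,C>0$ depend only on $s$.

\subsection{The Green function}
Let $\hat d(k):=\sum_jd_je^{-ijk}$ for $|k|\le\pi$. By \eqref{polya}, the numbers $V(r)$ are the Fourier coefficients of the integrable function $\widehat V:=\sum_{r\ge1}J(r)|\hat\one_{[1,r]}|^2\ge J(1)$. Let $\HH$ be the Hilbert space of the real sequences $d\in\ell^2(\Z)$ with
\[
\|d\|^2=(d,d):=\frac1{2\pi}\int_{-\pi}^\pi|\hat d|^2\,\widehat V\ud k<\infty .
\]
Finitely supported sequences are dense in $\HH$, and for them $\|d\|^2=\sum_IJ_Id(I)^2$. We have $d(I)=(v_I,d)$, where $\hat v_I:=\hat\one_I/\widehat V$. We set
\begin{equation}\label{green}
G(I,I'):=(v_I,v_{I'})=\frac1{2\pi}\int_{-\pi}^\pi\frac{\hat\one_I\,\overline{\hat\one_{I'}}}{\widehat V}\ud k,\qquad
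R(r):=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos rk}{(1-\cos k)\widehat V(k)}\ud k,
\end{equation}
so that $G(I,I)=R(|I|)$. We will often use the bound $|\hat\one_I(k)|\le\min\{|I|,\pi/|k|\}$.

Let $\HH_0:=\{d\in\HH:d_0=0\}$, and let $v_I^0$ be the orthogonal projection of $v_I$ on $\HH_0$. Then
\begin{equation}\label{green0}
G_0(I,I'):=(v^0_I,v^0_{I'})=G(I,I')-\frac{G(I,\{0\})\,G(I',\{0\})}{R(1)} .
\end{equation}
Let $\II$ be the family of the intervals containing $0$. For an integer $\ell\ge1$, let $\II_\ell$ consist of those $I\in\II$ that contain neither $\ell$ nor $-\ell$. By \eqref{polya},
\begin{equation}\label{Eell}
E_\ell:=\sum_{I\in\II\setminus\II_\ell}J_I=2V(\ell)-V(2\ell)=(2-2^{-s})\,\ell^{-s}.
\end{equation}
We define operators $0\le T_\ell\le T\le1$ on $\HH_0$, and a number $\Delta_\ell$, by
\[
T_\ell:=\sum_{I\in\II_\ell}J_I\,v_I^0\otimes v_I^0,\qquad T:=\sum_{I\in\II}J_I\,v_I^0\otimes v_I^0,\qquad\Delta_\ell:=\det(1-T_\ell).
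\]
The operator $T_\ell$ has finite rank, and $T_1=0$. The following lemma is a discrete fractional Hardy inequality on the half-line; see \cite{BD} for the sharp continuous one.

\begin{lemma}\label{lem:hardy}
We have $\|T\|\le1-c$.
\end{lemma}

\begin{proof}
Let $d\in\HH_0$ be finitely supported. Set $h_\pm(0):=0$ and, for $y\ge1$, $h_+(y):=d([1,y])$ and $h_-(y):=d([-y,-1])$. Let $N_\pm:=\sum_{y\ge1}y^{-1-s}h_\pm(y)^2$, which is finite. For $y\ge1$ we have $\sum_{r>y}J(r)=V(y)-V(y+1)\le sy^{-1-s}$, and hence
\[
(d,Td)=\sum_{x,y\ge0}J(x+y+1)\big(h_-(x)+h_+(y)\big)^2\le2s(N_++N_-).
\]
On the other hand,
\[
\sum_{0\le x<y}y^{-2-s}h_\pm(y)^2=N_\pm,\qquad\sum_{0\le x<y}y^{-2-s}h_\pm(x)^2\le\frac{N_\pm}{1+s}.
\]
Since $J(y-x)\ge cy^{-2-s}$, the triangle inequality gives
\[
(d,(1-T)d)=\sum_\pm\sum_{0\le x<y}J(y-x)\big(h_\pm(y)-h_\pm(x)\big)^2\ge c\big(1-(1+s)^{-1/2}\big)^2(N_++N_-).
\]
Thus $T\le C(1-T)$, by density, and the claim follows.
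\end{proof}

\subsection{Upper and lower bounds}
By Proposition \ref{prop:law}, $F_\Lambda(E)$ is the relative volume of the cap $\ZZ[J]\cap\{\ep_0\le E\}$. We now compare this cap with two zonotopes.

\begin{proposition}\label{prop:cap}
Let $\ell\ge1$. If $E_\ell<\frac U2$, then
\begin{equation}\label{lower}
F(E_\ell)\ge\frac{E_\ell\,R(1)\,\Delta_\ell}{1+C\|T-T_\ell\|}.
\end{equation}
Moreover, for every $0<E<\frac U2$,
\begin{equation}\label{upper}
F(E)\le(E+E_\ell)\,R(1)\,\Delta_\ell\,\exp\Big(C\sum_{j\ge0:\,2^j<\ell}\frac{R(2^j)}{2^{js}}\,(2^{js}E)^{\frac s{1+s}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda\supset[-\ell,\ell]$. For a weight $w$, let $A_0[w]$ be the matrix $A[w]$ without the row and the column of index $0$. If $A_0[w]$ is positive definite, the Schur complement formula reads
\[
\det A[w]=\sigma[w]\det A_0[w],\qquad\sigma[w]:=\min\{\langle d,A[w]d\rangle:d\in\R^\Lambda,\ d_0=1\}.
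\]
Let $J^\ell$ be the weight that vanishes on $\II_\ell$ and equals $J$ elsewhere. By Lemma \ref{lem:hardy},
\begin{equation}\label{A0}
A_0[J^\ell]\ge c\,A_0[J].
\end{equation}
Let $P_\Lambda$ be the orthogonal projection of $\HH_0$ onto the sequences supported in $\Lambda\setminus\{0\}$. It converges strongly to the identity as $\Lambda\uparrow\Z$. Since $T_\ell$ has finite rank,
\[
\frac{\det A_0[J^\ell]}{\det A_0[J]}=\det(1-P_\Lambda T_\ell P_\Lambda)\to\Delta_\ell .
\]
Moreover $\sigma[J]\to\min\{\|d\|^2:(v_{\{0\}},d)=1\}=1/R(1)$. Therefore
\begin{equation}\label{limit}
\frac{\det A_0[J^\ell]}{\mathrm{vol}\,\ZZ[J]}\to R(1)\,\Delta_\ell\qquad\text{as }\Lambda\uparrow\Z .
\end{equation}

We first prove \eqref{lower}. By \eqref{Eell} we have $\ZZ[J^\ell]\subset\ZZ[J]\cap\{\ep_0\le E_\ell\}$. In view of Lemma \ref{lem:vol} and \eqref{limit}, it remains to bound $\sigma[J^\ell]$ from below. Write $d=e_0+d'$ with $d'\in\HH_0$. Then $\langle d,A[J^\ell]d\rangle=a^2+b^2$, where $a,b\ge0$ are given by
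\[
a^2:=(d',(1-T)d')\ge c\|d'\|^2,\qquad b^2:=\sum_{I\in\II\setminus\II_\ell}J_I\big(1+d'(I)\big)^2 .
\]
By the triangle and Cauchy--Schwarz inequalities,
\[
E_\ell\le\big(b+(d',(T-T_\ell)d')^{1/2}\big)^2\le\big(1+C\|T-T_\ell\|\big)(a^2+b^2),
\]
which gives \eqref{lower}.

Now we prove \eqref{upper}. Let $\ep=\sum_It_I\one_{I\cap\Lambda}$, with $0\le t_I\le J_I$, be a point of the cap, so that $\sum_{I\in\II}t_I\le E$. We split each $I=[-x,y]\in\II_\ell$ into $\{0\}$, $[1,y]$ and $[-x,-1]$. Following the binary expansion of $y$, from the highest digit to the lowest, we split $[1,y]$ further into blocks of the form
\[
Q_{j,m}:=[(m-1)2^j+1,\,m2^j],\qquad j\ge0,\quad m\ge1,\quad m2^j<\ell .
\]
We split $[-x,-1]$ symmetrically. The block $Q_{j,m}$ is used only if $m2^j\le y<(m+1)2^j$. By \eqref{polya}, the sum of the $t_I$ over the intervals that use it is at most
\[
\min\big\{E,\ V(m2^j)-V((m+1)2^j)\big\}\le\delta_{j,m}:=\min\big\{E,\ s\,2^{-js}m^{-1-s}\big\}.
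\]
Let $\delta$ be the weight equal to $E$ on $\{0\}$, to $\delta_{j,m}$ on $\pm Q_{j,m}$, and to zero elsewhere. We have shown that
\[
\ZZ[J]\cap\{\ep_0\le E\}\subset\ZZ[J^\ell+\delta].
\]
Testing with $d=e_0$ gives $\sigma[J^\ell+\delta]\le E+E_\ell$. Furthermore, for an interval $Q\subset\Lambda\setminus\{0\}$ we have $\langle\one_Q,A_0[J]^{-1}\one_Q\rangle\le\sup_{d\in\HH\setminus\{0\}}d(Q)^2/\|d\|^2=R(|Q|)$. Hence, by \eqref{A0},
\[
\log\frac{\det A_0[J^\ell+\delta]}{\det A_0[J^\ell]}\le\Tr\big(A_0[J^\ell]^{-1}A_0[\delta]\big)\le C\sum_{j,m}\delta_{j,m}R(2^j).
\]
Finally,
\[
\sum_m\delta_{j,m}\le\int_0^\infty\min\{E,\ s\,2^{-js}x^{-1-s}\}\ud x\le C\,2^{-js}(2^{js}E)^{\frac s{1+s}} .
\]
Together with Lemma \ref{lem:vol} and \eqref{limit}, these estimates yield \eqref{upper}.
\end{proof}

\begin{remark}\label{rem:aver}
The proof bounds the lower and upper limits of $F_\Lambda$ as the distance from $0$ to the ends of $\Lambda$ tends to infinity. Consequently, all our results also hold if $F_\Lambda(E)$ is replaced by the spatial average $|\Lambda|^{-1}\sum_{i\in\Lambda}\mathbb P(\ep_i\le E)$.
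\end{remark}

\begin{remark}\label{rem:super}
There is no gap for $s>1$. Indeed $R(r)\le r/J(1)$, so that $\Tr T\le\sum_rr^2J(r)/J(1)<\infty$. By Lemma \ref{lem:hardy} we get $\inf_\ell\Delta_\ell>0$. Then \eqref{lower} and \eqref{gF} show that $g$ is bounded away from zero on $(0,\frac U2)$.
\end{remark}

\section{The Coulomb gap}

It remains to evaluate $\Delta_\ell$. We use the expansion
\begin{equation}\label{series}
-\log\Delta_\ell=\sum_{m\ge1}\frac1m\Tr T_\ell^m,\qquad
\Tr T_\ell^m=\sum_{I_1,\dots,I_m\in\II_\ell}\ \prod_{i=1}^mJ_{I_i}\,G_0(I_i,I_{i+1}),
\end{equation}
where $I_{m+1}:=I_1$. For $s=1$ only the first term is unbounded in $\ell$, whereas for $s<1$ every term is of order $\log\ell$.

\subsection{The critical case $s=1$}
In this subsection all constants are absolute; in particular, they do not depend on $U$. For $r\ge1$ we set $\lambda(r):=U+2\log r$.

\begin{theorem}\label{thm:crit}
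Let $s=1$. For every $U\ge2$ there exists $z(U)>0$, with $|\log z(U)|\le C/U$, such that the following holds. If $0<E\le1$ and $L:=U+2\log\frac1E\ge5$, then
\[
\Big|\frac{L\,g(E)}{z(U)}-1\Big|\le\frac C{\sqrt L}.
\]
\end{theorem}

The proof requires two preliminary results.

\begin{lemma}\label{lem:green1}
Let $s=1$, and let $I,I'$ be intervals of lengths $r\le r'$. Then
\[
R(r)=\frac r{\lambda(r)}+O\Big(\frac r{\lambda(r)^2}\Big),\qquad|G(I,I')|\le C\,\frac{r}{\lambda(r)}\Big(1+\log\frac{r'}r\Big).
\]
\end{lemma}

\begin{proof}
We have $\widehat V(k)=U-2\log(2\sin\frac{|k|}2)\ge\frac12$. Setting $\chi(k):=1+\big|\log(r|k|)\big|$, we deduce that $|\widehat V-\lambda(r)|\le C\chi$, and hence that $\lambda(r)/\widehat V\le C\chi$. Since $|\hat\one_I|^2$ has mean $r$,
\[
\Big|R(r)-\frac r{\lambda(r)}\Big|\le\frac C{\lambda(r)^2}\int_0^\infty\min\Big\{r,\frac\pi k\Big\}^2\chi(k)^2\ud k\le\frac{Cr}{\lambda(r)^2}.
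\]
Moreover $\widehat V(k)\ge\lambda(r)$ for $|k|\le1/r$, so that
\[
|G(I,I')|\le\frac C{\lambda(r)}\Big(\int_0^{1/r}r\min\Big\{r',\frac\pi k\Big\}\ud k+\int_{1/r}^\infty\frac{\chi(k)}{k^2}\ud k\Big),
\]
which gives the second estimate.
\end{proof}

\begin{proposition}\label{prop:det1}
Let $s=1$. There exists $z(U)>0$, with $|\log z(U)|\le C/U$, such that for all $\ell\ge1$
\[
R(1)\,\Delta_\ell=\frac{z(U)}{\lambda(\ell)}\exp\big(O(\lambda(\ell)^{-1/2})\big),\qquad\|T-T_\ell\|\le C\lambda(\ell)^{-1/2}.
\]
\end{proposition}

\begin{proof}
The operator $T-T_\ell$ is the compression to $\HH_0$ of $\sum_{I\in\II\setminus\II_\ell}J_I\,v_I\otimes v_I$. The family $\II$ contains $r$ intervals of length $r$, and those not in $\II_\ell$ have $r>\ell$. By \eqref{Jasym} and Lemma \ref{lem:green1}, the Hilbert--Schmidt norm satisfies
\begin{equation}\label{HS}
\begin{aligned}
\|T-T_\ell\|_\HS^2&\le\sum_{I,I'\in\II\setminus\II_\ell}J_IJ_{I'}G(I,I')^2\le C\sum_{\ell<r\le r'}\frac{(1+\log(r'/r))^2}{(r')^2\lambda(r)^2}\\
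&\le C\sum_{r>\ell}\frac1{r\lambda(r)^2}\le\frac C{\lambda(\ell)}.
\end{aligned}
\end{equation}
This proves the second claim. Taking $\ell=1$, we also get $\|T\|_\HS^2\le C/U$.

Call a sequence $(b_\ell)$ \emph{admissible} if $b_\ell=b+O(\lambda(\ell)^{-1/2})$ for some $b=O(1/U)$ independent of $\ell$. For $m\ge2$ we have
\[
\Tr T^m\le\|T\|^{m-2}\|T\|_\HS^2,\qquad|\Tr T^m-\Tr T_\ell^m|\le m\|T\|^{m-2}\|T\|_\HS\|T-T_\ell\|_\HS .
\]
By Lemma \ref{lem:hardy} and \eqref{HS}, the sequence $\sum_{m\ge2}\frac1m\Tr T_\ell^m$ is therefore admissible. As for $m=1$, by \eqref{green0},
\begin{equation}\label{trace1}
\Tr T_\ell=\sum_{I\in\II_\ell,\,|I|\ge2}J_IR(|I|)-\sum_{I\in\II_\ell,\,|I|\ge2}J_I\frac{G(I,\{0\})^2}{R(1)} .
\end{equation}
Jensen's inequality and Lemma \ref{lem:green1} give $1\le UR(1)\le1+C/U$. Thus the intervals of length $r$ contribute at most $C(1+\log r)^2/(Ur^2)$ to the second sum in \eqref{trace1}, and this sum is admissible. In the first sum, all the intervals of $\II$ with $2\le|I|\le\ell$ appear. The remaining ones have $\ell<|I|<2\ell$ and contribute $O(1/\lambda(\ell))$. For $r\ge2$,
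\[
rJ(r)R(r)=\log\frac{\lambda(r)}{\lambda(r-1)}+O\Big(\frac1{r\lambda(r)^2}+\frac1{r^2\lambda(r)}\Big),
\]
and the sum of the error terms over $r>\ell$ is $O(1/\lambda(\ell))$ for every $\ell\ge1$. Hence the first sum in \eqref{trace1} differs from $\log(\lambda(\ell)/U)$ by an admissible sequence. By \eqref{series}, the sequence $\log\big(\lambda(\ell)R(1)\Delta_\ell\big)$ is admissible, which is the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $\ell:=\lceil2/E\rceil$ and $M:=\sqrt L$. Then $E_\ell\le E\le3/\ell$ and $\lambda(\ell)=L+O(1)$. Moreover $LE\le UE(1+\log\frac1E)\le U$, so that $ME\le U/M<U/2$. By \eqref{gF}, \eqref{lower} and Proposition \ref{prop:det1},
\[
g(E)\ge\frac{F(E_\ell)}{E_\ell}\ge\frac{z(U)}L\Big(1-\frac C{\sqrt L}\Big).
\]
For the opposite inequality we apply \eqref{upper} at the energy $ME$. Since $\lambda(\ell)/\lambda(2^j)\le1+\log(\ell/2^j)$, Lemma \ref{lem:green1} shows that the sum in \eqref{upper} is at most
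\[
\frac{C\sqrt M}{\lambda(\ell)}\sum_{2^j<\ell}\Big(1+\log\frac\ell{2^j}\Big)\Big(\frac{2^j}\ell\Big)^{1/2}\le\frac C{\sqrt L}.
\]
By \eqref{gF} and Proposition \ref{prop:det1}, we conclude that $g(E)\le\frac{M+1}{M-1}\,\frac{z(U)}L\,e^{C/\sqrt L}$.
\end{proof}

\subsection{The subcritical case $0<s<1$}
In this subsection the constants depend on $s$ and $U$. For $\tau\in\R$ we set
\[
\Phi(\tau):=\frac{\Gamma(1+s)\cos\frac{\pi s}2}{|\Gamma(1+\frac s2+i\tau)|^2\cosh\pi\tau},\qquad\Psi(\tau):=\frac{\cos\frac{\pi s}2}{\cosh\pi\tau},
\]
and
\begin{equation}\label{kappa}
\kappa:=\frac1{2\pi}\int_\R\log\frac{1-\Psi^2}{(1-\Phi)^2}\ud\tau .
\end{equation}
By Stirling's formula, $\Phi(\tau)=O(|\tau|^{-1-s})$ as $|\tau|\to\infty$.

\begin{theorem}\label{thm:sub}
Let $0<s<1$ and $U\ge2$, and let $\theta(s)$ be defined by \eqref{intro2}. Then
\[
c\,E^{\theta(s)}\le g(E)\le C\,E^{\theta(s)}\qquad\text{for all }0<E\le\tfrac14 .
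\]
Moreover,
\begin{equation}\label{strict}
\theta(s)\ge\frac1s-1+\Big(\frac34-\log2\Big)\frac{(1-s)^2}s>\frac1s-1 .
\end{equation}
\end{theorem}

We begin with the properties of the exponent.

\begin{lemma}\label{lem:kappa}
We have $0<\Phi<1$ on $\R$ and $\kappa=s\,\theta(s)$. Moreover, \eqref{strict} holds.
\end{lemma}

\begin{proof}
Let $t:=\tau^2+\frac{s^2}4$ and $a:=\frac{1-s^2}4$. Writing $|\Gamma(1+\frac s2+i\tau)|^2=\Gamma(1+\frac s2+i\tau)\Gamma(1+\frac s2-i\tau)$, we extend $\Phi$ to a meromorphic function, which equals $1$ at $\tau=\frac{is}2$, that is, at $t=0$. The product formulas for $\Gamma$ and $\cosh$ then give
\[
\Phi=\prod_{k\ge1}\Big(1+\frac t{k(k+s)}\Big)\Big/\prod_{k\ge1}\Big(1+\frac t{k(k-1)+a}\Big).
\]
Since $k(k+s)>k(k-1)+a>0$, it follows that $0<\Phi<1$ for real $\tau$.

For $0\le b<\frac12$ we have
\[
\int_\R\log\Big(1-\frac{\sin^2\pi b}{\cosh^2\pi\tau}\Big)\ud\tau=-2\pi b^2,
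\]
because the left-hand side vanishes at $b=0$ and has derivative $-\int_\R\frac{\sin2\pi b}{\cosh u+\cos2\pi b}\ud u=-4\pi b$. Choosing $b=\frac{1-s}2$, we obtain
\begin{equation}\label{kappa2}
\kappa=-\frac{(1-s)^2}4-\frac1\pi\int_\R\log(1-\Phi)\ud\tau=s\,\theta(s).
\end{equation}

To prove \eqref{strict} we regroup the product as $\Phi=\Phi_0\prod_{k\ge1}(1+\rho_k)$, where
\[
\Phi_0:=\frac a{t+a},\qquad\rho_k:=\frac{t\,(k(1-s)+a)}{k(k+s)\,(\tau^2+(k+\frac12)^2)}>0 .
\]
By the convexity of $x\mapsto-\log(1-x)$, and since $(1+s)/(k+s)\ge1/k$,
\begin{align*}
-\log(1-\Phi)&\ge-\log(1-\Phi_0)+\frac at\sum_{k\ge1}\rho_k\\
&\ge\log\frac{\tau^2+\frac14}{\tau^2+\frac{s^2}4}+\frac{(1-s)^2}4\sum_{k\ge1}\frac1{k\,(\tau^2+(k+\frac12)^2)} .
\end{align*}
Integrating, we get
\[
-\frac1\pi\int_\R\log(1-\Phi)\ud\tau\ge1-s+\frac{(1-s)^2}2\sum_{k\ge1}\frac1{k(2k+1)}=1-s+(1-\log2)(1-s)^2 .
\]
Together with \eqref{kappa2}, this gives \eqref{strict}.
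\end{proof}

Next we identify the scaling limit of the sums in \eqref{series}. A point $p=(x,y)\in(0,\infty)^2$ stands for the real interval $(-x,y)$. We set
\[
|p|:=x+y,\qquad|p|_\infty:=\max\{x,y\},\qquad\mathrm d\nu:=\frac{\mathrm dx\ud y}{|p|^2},\qquad\omega(p,p'):=\min\Big\{\frac{|p|}{|p'|},\frac{|p'|}{|p|}\Big\}.
\]
In the coordinates $p=e^u(1-\xi,\xi)$, with $u\in\R$ and $\xi\in(0,1)$, we have $\mathrm d\nu=\mathrm du\ud\xi$. Let $I(p):=[1-\lceil x\rceil,\lceil y\rceil-1]\in\II$, and notice that $I(p)\in\II_\ell$ if and only if $|p|_\infty\le\ell$. Defining
\[
K(p,p'):=|p||p'|\sqrt{J_{I(p)}J_{I(p')}}\;G_0(I(p),I(p')),
\]
we can rewrite the traces in \eqref{series} as
\begin{equation}\label{traceK}
\Tr T_\ell^m=\int_{\{\max_i|p_i|_\infty\le\ell\}}\prod_{i=1}^mK(p_i,p_{i+1})\ud\nu^{\otimes m},\qquad p_{m+1}:=p_1 .
\end{equation}
The continuous counterparts of $R$, $G_0$ and $K$ are
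\begin{gather*}
R_*(x):=\gamma\int_0^\infty\frac{1-\cos kx}{k^{1+s}}\ud k=R_*(1)|x|^s,\qquad\gamma:=\frac1{\pi\,\Gamma(1-s)\sin\frac{\pi s}2},\\
G_*(p,p'):=\tfrac12\big(R_*(x+y')+R_*(x'+y)-R_*(x-x')-R_*(y-y')\big),\\
K_*(p,p'):=s(s+1)\,(|p||p'|)^{-s/2}\,G_*(p,p').
\end{gather*}

\begin{lemma}\label{lem:kernel}
We have $R(r)\le Cr^s$. Moreover, there exists $\eta\in(0,\frac s8]$ such that, for all $p,p'$,
\[
|K|+|K_*|\le C\,\omega^{s/2},\qquad|K-K_*|\le C\max\{|p|,|p'|\}^{-\eta}\,\omega^{s/4}.
\]
\end{lemma}

\begin{proof}
The expansion of the polylogarithm at $1$ \cite[(25.12.12)]{DLMF} gives
\[
\widehat V(k)=2\,\Gamma(1-s)\sin\tfrac{\pi s}2\;|k|^{s-1}+O(1)\qquad\text{for }0<|k|\le\pi .
\]
Since $\widehat V\ge J(1)$, we have $1/\widehat V\le C|k|^{1-s}$. By \eqref{green}, for all intervals $I$ and $I'$,
\begin{equation}\label{Gbound}
|G(I,I')|\le C\int_0^\infty\min\Big\{|I|,\frac\pi k\Big\}k^{-s}\ud k\le C|I|^s .
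\end{equation}
In particular $R(r)\le Cr^s$ and, by \eqref{green0}, $G_0=G+O(1)$. The same expansion gives
\[
\frac1{\pi(1-\cos k)\widehat V(k)}=\gamma|k|^{-1-s}+O(|k|^{-2s}).
\]
Let $\beta:=\frac12\min\{s,1-s\}$. Using $1-\cos rk\le2|rk|^{s-\beta}$ in the error term, we obtain
\begin{equation}\label{Rasym}
R(r)=R_*(r)+O(r^{s-\beta})\qquad\text{for all integers }r\ge0 .
\end{equation}
Finally, for $I=[-i,j]$ and $I'=[-i',j']$ in $\II$, formula \eqref{green} yields
\begin{equation}\label{polar}
G(I,I')=\tfrac12\big(R(i+j'+1)+R(i'+j+1)-R(|i-i'|)-R(|j-j'|)\big).
\end{equation}

By symmetry we may assume $|p|\le|p'|$. As $R_*$ is even and $s$-H\"older continuous, $|G_*(p,p')|\le C|p|^s$, which gives the bound on $K_*$. If $p$ or $p'$ lies in $(0,1]^2$, then $K(p,p')=0$, because $v^0_{\{0\}}=0$. Otherwise $|p|>1$ and $|I(p)|=|p|+O(1)$, so that by \eqref{Jasym}
\[
|p|\sqrt{J_{I(p)}}=\sqrt{s(s+1)}\,|p|^{-s/2}\big(1+O(1/|p|)\big),
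\]
and the same holds for $p'$. The bound on $K$ now follows from \eqref{Gbound}. Moreover, \eqref{Rasym} and \eqref{polar} give $G_0(I(p),I(p'))=G_*(p,p')+O(|p'|^{s-\beta})$, whence
\[
|K-K_*|\le C|p'|^{-\beta}\omega^{-s/2}+C|p|^{-1}\le C|p'|^{-\beta}\omega^{-1}.
\]
The resulting bound also holds if $p$ or $p'$ lies in $(0,1]^2$, since then $|p'|^{-\beta}\omega^{-1}\ge|p|^{-\beta}\ge\frac12$. We take the geometric mean of this bound and of $|K-K_*|\le C\omega^{s/2}$, with weights $\frac s8$ and $1-\frac s8$. This proves the last claim with $\eta:=\beta s/8$.
\end{proof}

The kernel $K_*$ is invariant under dilations, and it can be diagonalized explicitly.

\begin{lemma}\label{lem:mellin}
Let $\mu_\pm:=(\Phi\mp\Psi)/(1\mp\Psi)$. Then $\mu_\pm\ge0$, $\sup_\R\mu_\pm<1$, and for all $m\ge1$ and $\ell>0$
\[
\int_{\{\ell<\max_i|p_i|_\infty\le2\ell\}}\prod_{i=1}^mK_*(p_i,p_{i+1})\ud\nu^{\otimes m}=t_m\log2,\qquad t_m:=\frac1{2\pi}\int_\R(\mu_+^m+\mu_-^m)\ud\tau .
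\]
Moreover $\sum_{m\ge1}t_m/m=\kappa$.
\end{lemma}

\begin{proof}
By the definition of $R_*$ and the addition formulas,
\[
G_*(p,p')=\frac\gamma2\int_0^\infty\frac{(\cos kx-\cos ky)(\cos kx'-\cos ky')+(\sin kx+\sin ky)(\sin kx'+\sin ky')}{k^{1+s}}\ud k .
\]
In the coordinates $(u,\xi)$, and with $k=e^v$, this becomes
\[
K_*(p,p')=\frac{s(s+1)\gamma}2\sum_\pm\int_\R f_\pm(u+v,\xi)\,f_\pm(u'+v,\xi')\ud v,
\]
where
\begin{align*}
f_+(v,\xi)&:=e^{-sv/2}\big(\cos(e^v(1-\xi))-\cos(e^v\xi)\big),\\
f_-(v,\xi)&:=e^{-sv/2}\big(\sin(e^v(1-\xi))+\sin(e^v\xi)\big).
\end{align*}
These functions decay exponentially in $|v|$, uniformly in $\xi$. Let $\zeta:=\frac s2+i\tau$. From the classical Mellin transforms
\[
\int_0^\infty\frac{\cos k-1}{k^{1+\zeta}}\ud k=\Gamma(-\zeta)\cos\frac{\pi\zeta}2,\qquad\int_0^\infty\frac{\sin k}{k^{1+\zeta}}\ud k=-\Gamma(-\zeta)\sin\frac{\pi\zeta}2,
\]
we find that $\hat f_\pm(\tau,\xi):=\int_\R e^{-i\tau v}f_\pm(v,\xi)\ud v$ is given by
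\[
\hat f_+=\Gamma(-\zeta)\cos\frac{\pi\zeta}2\,\big((1-\xi)^\zeta-\xi^\zeta\big),\qquad\hat f_-=-\Gamma(-\zeta)\sin\frac{\pi\zeta}2\,\big((1-\xi)^\zeta+\xi^\zeta\big).
\]
The Fourier transform of $K_*$ in the variable $u-u'$ is the kernel
\[
\widehat K_*(\tau;\xi,\xi')=\frac{s(s+1)\gamma}2\sum_\pm\hat f_\pm(\tau,\xi)\overline{\hat f_\pm(\tau,\xi')}
\]
of an operator of rank two on $L^2(0,1)$. The functions $\hat f_+$ and $\hat f_-$ have opposite parity under $\xi\mapsto1-\xi$, and are thus orthogonal. So the two eigenvalues are $\frac12s(s+1)\gamma\int_0^1|\hat f_\pm|^2\ud\xi$. To compute them we use the Beta integral
\[
\int_0^1\big|(1-\xi)^\zeta\mp\xi^\zeta\big|^2\ud\xi=\frac2{1+s}\mp\frac{2\,|\Gamma(1+\zeta)|^2}{\Gamma(2+s)},
\]
and the reflection formula. The latter shows that the factor in front of $(1-\xi)^\zeta\mp\xi^\zeta$ in $\hat f_\pm$ has squared modulus
\[
\frac{\pi^2}{2\,|\Gamma(1+\zeta)|^2\,(\cosh\pi\tau\mp\cos\frac{\pi s}2)},
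\]
and that $\frac12s(s+1)\gamma\pi^2=\Gamma(2+s)\cos\frac{\pi s}2$. Hence the eigenvalues are
\[
\frac{\cos\frac{\pi s}2}{\cosh\pi\tau\mp\cos\frac{\pi s}2}\Big(\frac{\Gamma(1+s)}{|\Gamma(1+\zeta)|^2}\mp1\Big)=\mu_\pm(\tau).
\]
In particular $\mu_\pm\ge0$. The same computation shows that $|\widehat K_*|\le C(1+|\tau|)^{-1-s}$. The functions $\mu_\pm$ are continuous, vanish at infinity and satisfy $1-\mu_\pm=(1-\Phi)/(1\mp\Psi)>0$. This proves that $\sup\mu_\pm<1$ and, by \eqref{kappa}, that $\sum_mt_m/m=\kappa$.

The integral in the statement converges absolutely by Lemma \ref{lem:kernel}. Its integrand depends only on the $\xi_i$ and on the differences $u_i-u_1$. When these are fixed, $u_1$ ranges over an interval of length $\log2$. What remains is an $m$-fold convolution evaluated at zero, which by Fourier inversion equals $\frac1{2\pi}\int_\R\Tr\widehat K_*(\tau)^m\ud\tau=t_m$.
\end{proof}

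\begin{proposition}\label{prop:det2}
If $\ell$ is a power of $2$, then $c\,\ell^{-\kappa}\le\Delta_\ell\le C\,\ell^{-\kappa}$.
\end{proposition}

\begin{proof}
Let $a_m(\ell):=\Tr T_{2\ell}^m-\Tr T_\ell^m$. By \eqref{traceK}, this is the integral of $\prod_iK(p_i,p_{i+1})$ over the set $\{\ell<\max_i|p_i|_\infty\le2\ell\}$. On this set we have $|p_j|\ge\ell\prod_i\omega(p_i,p_{i+1})$ for every $j$. Replacing the factors $K$ by $K_*$ one at a time, we deduce from Lemma \ref{lem:kernel} that
\[
\Big|\prod_iK(p_i,p_{i+1})-\prod_iK_*(p_i,p_{i+1})\Big|\le C^m\ell^{-\eta}\prod_i\omega(p_i,p_{i+1})^{s/8}.
\]
One of the points lies in $\{\ell<|p|_\infty\le2\ell\}$, which has measure $\log2$. We bound one factor of the cycle by $1$ and integrate the other points in turn, using $\int\omega(p,p')^{s/8}\ud\nu(p')=16/s$. By Lemma \ref{lem:mellin} we get
\begin{equation}\label{am1}
|a_m(\ell)-t_m\log2|\le C^m\ell^{-\eta}.
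\end{equation}
In particular $a_1(\ell)\le C$, and $a_1(\ell)$ is the trace norm of the nonnegative operator $T_{2\ell}-T_\ell$. Let $\varrho\in(0,1)$ be an upper bound for $\|T\|$ and for $\mu_\pm$. Then $|a_m(\ell)|\le m\varrho^{m-1}a_1(\ell)$ and $t_m\le\varrho^{m-1}t_1$, so that
\begin{equation}\label{am2}
|a_m(\ell)-t_m\log2|\le Cm\varrho^m .
\end{equation}
We take the geometric mean of \eqref{am1} and \eqref{am2}, giving \eqref{am1} a weight $\alpha>0$ so small that the result still decays exponentially in $m$. Summing over $m$ in \eqref{series}, we obtain
\[
|\log\Delta_\ell-\log\Delta_{2\ell}-\kappa\log2|\le C\ell^{-\alpha\eta}.
\]
The right-hand side is summable over the powers of $2$, and $\Delta_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Inequality \eqref{strict} was proved in Lemma \ref{lem:kappa}. Given $0<E\le\frac14$, let $\ell$ be the smallest power of $2$ with $E_\ell\le E$. By \eqref{Eell} we have $\ell^{-s}\le E\le4\ell^{-s}$. Since $R(r)\le Cr^s$, the sum in \eqref{upper} at the energy $2E$ is bounded by a constant. Therefore \eqref{gF} and Proposition \ref{prop:cap} give
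\[
c\,\Delta_\ell\le\frac{F(E_\ell)}{E_\ell}\le g(E)\le\frac{F(2E)}E\le C\,\Delta_\ell .
\]
By Proposition \ref{prop:det2} and Lemma \ref{lem:kappa}, $\Delta_\ell$ is comparable to $E^{\kappa/s}=E^{\theta(s)}$.
\end{proof}

\end{document}
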